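\documentclass[3p,sort&compress]{elsarticle}

\usepackage{amsthm,mathtools,amssymb,mathrsfs}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\extreals}{\overline{\mathbb{R}}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\natz}{\mathbb{N}_0}
\newcommand{\states}{\mathscr{X}}
\newcommand{\sits}{\mathscr{X}^\ast}
\newcommand{\uE}{\overline{\mathrm{E}}}
\newcommand{\EV}{\overline{\mathrm{E}}_{\mathrm{V}}}
\newcommand{\PV}{\overline{\mathrm{P}}_{\mathrm{V}}}
\newcommand{\uQ}{\overline{\mathrm{Q}}}
\newcommand{\Eset}{\overline{\mathbb{E}}_{1-5}(\overline{\mathrm{Q}})}
\newcommand{\Vall}{\overline{\mathbb{V}}}
\newcommand{\Vfin}{\mathbb{V}_{\mathrm{fin}}}
\newcommand{\Vlim}{\overline{\mathbb{V}}_{\mathrm{b,lim}}}
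\newcommand{\fam}{\mathscr{H}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Axiomatic Characterisation of Game-Theoretic Upper Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T'Joens, De Bock and de Cooman proved that, for a discrete-time process with finitely many states, Shafer and Vovk's game-theoretic upper expectation is the most conservative global model that obeys five axioms, and that three further properties single it out.
Their argument imports a continuity theory built on game-theoretic versions of Doob's convergence theorem and L\'evy's zero-one law.
We prove the full result directly from the definitions.
The core is one lemma about the infimum of a family of supermartingales, which follows by applying an elementary comparison principle twice.
This lemma shows both that the game-theoretic model satisfies the continuity axiom and that it dominates every other model satisfying the axioms.
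No upcrossing construction and no measure theory are needed.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

An uncertain process is usually specified one step at a time: for each possible history, a local model describes what is believed about the next state.
Many quantities of interest, such as hitting times and long-run averages, depend on the whole trajectory, so the local models have to be combined into a global one.
When they are upper expectations in Walley's sense \cite{Walley}, there are several ways to do so.
Shafer and Vovk \cite{SV} price a variable by the capital that is needed to hedge it using the bets that the local models allow.
Alternatively, one can list the properties that a global model ought to have, and select the largest model that has them.

The main result of T'Joens, De Bock and de Cooman \cite[Theorem~6]{Source}, an earlier version of which appeared in \cite{Conf}, is that these two procedures agree for a natural list of five axioms.
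The difficult part is to verify that the game-theoretic model has the required continuity and approximation properties.
For this they appeal to seven results from a companion paper \cite{Companion}.
The theory developed there rests on game-theoretic versions of Doob's convergence theorem and L\'evy's zero-one law \cite{SVT,SV}.
Each of these is proved by constructing a betting strategy along two interlaced infinite sequences of stopping times, and then estimating its capital.
We know of no other proof of the characterisation; later work \cite{Same} uses it as given.

Our aim is to show that much less is needed.
We start from a comparison principle: a non-negative supermartingale that exceeds the conditional upper probability of an event infinitely often, along every path in that event, dominates this upper probability everywhere.
Its proof involves a single change of strategy.
Two applications of the principle show that the supremum $\theta$ of the conditional upper probabilities of a certain exceptional event satisfies $\theta\leq(a/b)\theta$ with $a<b$, and therefore vanishes.
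These few lines replace both of the constructions above.

Sections~\ref{sec:axioms} and~\ref{sec:game} introduce the two models and deal with variables that depend on finitely many states.
Section~\ref{sec:core} contains the new argument.
In Section~\ref{sec:main} we deduce the characterisation, Theorem~\ref{thm:main}, for all extended real variables and all conditioning situations.
The only result that we import is the representation of a coherent upper expectation on a finite set as an upper envelope of linear ones.
Section~\ref{sec:relation} compares the proof with earlier work and records which ideas are borrowed.

\section{Local and Global Upper Expectations}\label{sec:axioms}

We use the setting of \cite{Source}.
Let $\nats\coloneqq\{1,2,\dots\}$, $\natz\coloneqq\nats\cup\{0\}$ and $\extreals\coloneqq[-\infty,+\infty]$, with the convention $0\cdot(+\infty)=0$.
A \emph{gamble} is a bounded real function.

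Fix a finite non-empty \emph{state space} $\states$.
The finite strings of states, including the empty one, are called \emph{situations} and form the set $\sits$.
We write $|t|$ for the length of $t\in\sits$.
The elements $\omega$ of $\Omega\coloneqq\states^\nats$ are called \emph{paths}.
The $n$-th state of $\omega$ is $X_n(\omega)$, and its prefix of length $n$ is $\omega^n=X_{1:n}(\omega)$.
The paths with prefix $t$ form the \emph{cylinder event} $\Gamma(t)$.

Let $\Vall$ be the set of all \emph{variables} $f\colon\Omega\to\extreals$.
A variable $f$ is \emph{$n$-measurable} if $f(\omega)$ depends only on $\omega^n$; for $|t|\geq n$, we then write $f(t)$ for its value on $\Gamma(t)$.
It is \emph{finitary} if it is $n$-measurable for some $n\in\natz$.
The finitary gambles form the set $\Vfin$.
The set $\Vlim$ consists of the bounded below variables that are pointwise limits of sequences in $\Vfin$.

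Throughout, an \emph{imprecise probability tree} $\uQ$ is fixed.
It assigns to each $t\in\sits$ a \emph{coherent} upper expectation $\uQ_t$ on the gambles $h$ on $\states$, that is, a sub-additive and non-negatively homogeneous functional with $\uQ_t(h)\leq\max h$.
Equivalently \cite[Section~3.3.3]{Walley}, there is a non-empty set $\mathbb{P}_t$ of probability mass functions on $\states$ such that
\begin{equation}\label{eq:envelope}
\uQ_t(h)=\sup_{p\in\mathbb{P}_t}\sum_{x\in\states}p(x)h(x).
\end{equation}
For $h\colon\states\to\reals\cup\{+\infty\}$, one lets $\uQ_t(h)\coloneqq\sup_{c\in\reals}\uQ_t(\min\{h,c\})$.
Exchanging two suprema shows that \eqref{eq:envelope} remains true for such $h$.

A \emph{global upper expectation} is any map $\uE\colon\Vall\times\sits\to\extreals$.
We write $\uE(f\vert X_{1:n})$ for the variable $\omega\mapsto\uE(f\vert\omega^n)$.
The five axioms of \cite{Source} are as follows, where $s\in\sits$ and $n\in\natz$ are arbitrary.
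\begin{enumerate}[leftmargin=*,label={\upshape P\arabic*.},ref={\upshape P\arabic*},itemsep=2pt]
\item\label{P1} $\uE(h(X_{|s|+1})\vert s)=\uQ_s(h)$ for every gamble $h$ on $\states$.
\item\label{P2} $\uE(f\vert s)=\uE(f\ind{\Gamma(s)}\vert s)$ for every $f\in\Vfin$.
\item\label{P3} $\uE(f\vert X_{1:n})\leq\uE(\uE(f\vert X_{1:n+1})\vert X_{1:n})$ for every $f\in\Vfin$.
\item\label{P4} $\uE(f\vert s)\leq\uE(g\vert s)$ whenever $f,g\in\Vall$ and $f\leq g$.
\item\label{P5} $\uE(f\vert s)\leq\limsup_k\uE(f_k\vert s)$ whenever the $f_k\in\Vfin$ are uniformly bounded below and converge pointwise to $f$.
\end{enumerate}
The global upper expectations that satisfy them form the set $\Eset$.
An element of this set is \emph{most conservative} if it dominates all the others pointwise.
The characterisation involves three more properties, again required for all $s\in\sits$.
\begin{enumerate}[leftmargin=*,label={\upshape P\arabic*$^{=}$.},ref={\upshape P\arabic*$^{=}$},start=3]
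\item\label{P3eq} The inequality in \ref{P3} is always an equality.
\end{enumerate}
\begin{enumerate}[leftmargin=*,label={\upshape P\arabic*.},ref={\upshape P\arabic*},itemsep=2pt,start=6]
\item\label{P6} Every $f\in\Vlim$ is the pointwise limit of a uniformly bounded below sequence of gambles $\{f_n\}_{n\in\natz}$ such that $f_n$ is $n$-measurable and $\limsup_n\uE(f_n\vert s)\leq\uE(f\vert s)$. The sequence may depend on $s$.
\item\label{P7} $\uE(f\vert s)=\inf\{\uE(g\vert s)\colon g\in\Vlim,\ g\geq f\}$ for every $f\in\Vall$.
\end{enumerate}

\section{Game-Theoretic Upper Expectations}\label{sec:game}

A \emph{process} is a map $M\colon\sits\to\extreals$.
We write $M(t\,\cdot)$ for the function $x\mapsto M(tx)$ on $\states$, and $\liminf M$ for the variable $\omega\mapsto\liminf_n M(\omega^n)$; the variables $\limsup M$ and $\lim M$ are defined likewise.
By a \emph{supermartingale} we always mean a bounded below process $M$ such that $\uQ_t(M(t\,\cdot))\leq M(t)$ for all $t\in\sits$.
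By \eqref{eq:envelope}, this condition reads
\begin{equation}\label{eq:super}
\sum_{x\in\states}p(x)M(tx)\leq M(t)\quad\text{for all }t\in\sits\text{ and }p\in\mathbb{P}_t.
\end{equation}
The \emph{game-theoretic upper expectation} of $f\in\Vall$ given $s\in\sits$ is
\[
\EV(f\vert s)\coloneqq\inf\{M(s)\colon M\text{ is a supermartingale and }\liminf M\geq f\text{ on }\Gamma(s)\},
\]
and $\PV(A\vert s)\coloneqq\EV(\ind{A}\vert s)$ is the upper probability of an event $A\subseteq\Omega$.

Call a supermartingale $M$ a \emph{hedge} of $f$ if $\liminf M\geq f$ on all of $\Omega$.
A supermartingale in the infimum above becomes a hedge when we set it to $+\infty$ in all situations that do not have $s$ as a prefix.
Hence
\begin{equation}\label{eq:hedge}
\EV(f\vert s)=\inf\{M(s)\colon M\text{ is a hedge of }f\}.
\end{equation}
We will use three elementary consequences of \eqref{eq:super}.
\begin{enumerate}[leftmargin=*,label={\upshape S\arabic*.},ref={\upshape S\arabic*},itemsep=3pt]
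\item\label{S1}
Constants in $\reals\cup\{+\infty\}$ are supermartingales, and so are finite sums and positive multiples of supermartingales.
The non-negative supermartingales are also closed under infima of non-empty families, suprema of non-decreasing sequences, and countable sums.
\item\label{S2}
If $M$ is a hedge of $f$, then $M(t)\geq\inf_{\omega\in\Gamma(t)}f(\omega)$ for all $t\in\sits$.
\item\label{S3}
Consider a supermartingale $M$, a situation $s$ and a set $B\subseteq\sits$.
Let $T$ be the set of \emph{first visits to $B$ from time $|s|$}: the minimal elements, in the prefix order, of $\{t\in B\colon|t|\geq|s|\}$.
Let $M_t$, for $t\in T$, be supermartingales with a common real lower bound and with $M_t(t)\leq M(t)$.
Put $N(u)\coloneqq M_t(u)$ if $u$ has a prefix $t\in T$, and $N(u)\coloneqq M(u)$ otherwise.
Then $N$ is a supermartingale and $N(s)\leq M(s)$.
\end{enumerate}

\begin{proof}
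Each operation in \ref{S1} preserves \eqref{eq:super}, because the sum there is finite and has non-negative weights.
For \ref{S2}, note that every situation $u$ has a successor $ux$ with $M(ux)\leq M(u)$.
Following such successors from $t$ gives a path $\omega\in\Gamma(t)$ with $M(t)\geq\liminf M(\omega)\geq f(\omega)$.
For \ref{S3}, if $u$ has a prefix $t\in T$, then $N$ inherits \eqref{eq:super} at $u$ from $M_t$.
Otherwise $N(u)=M(u)$ and $N(u\,\cdot)\leq M(u\,\cdot)$, so $N$ inherits it from $M$.
Finally, $N(s)\leq M(s)$ because no proper prefix of $s$ is in $T$.
\end{proof}

We refer to the operation in \ref{S3} as \emph{switching}, and as \emph{stopping} if each $M_t$ is the constant $M(t)$.
By \ref{S1} and \ref{S2}, upper probabilities lie in $[0,1]$, and $\EV(f+c\vert s)=\EV(f\vert s)+c$ for all $c\in\reals$.

On finitary gambles, everything follows by backward induction.

\begin{lemma}\label{lem:finitary}
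Consider any $n$-measurable gamble $f$.
Then the process $M\coloneqq\EV(f\vert\cdot)$ is a hedge of $f$, with $M(t)=f(t)$ for $|t|\geq n$ and $M(t)=\uQ_t(M(t\,\cdot))$ for all $t\in\sits$.
\end{lemma}
\begin{proof}
Define $N(t)\coloneqq f(t)$ for $|t|\geq n$ and, recursively, $N(t)\coloneqq\uQ_t(N(t\,\cdot))$ for $|t|<n$.
Then $N$ has the three listed properties.
Every hedge of $f$ dominates $N$: for $|t|\geq n$ by \ref{S2}, and then for $|t|<n$ by backward induction.
So $M=N$ by \eqref{eq:hedge}.
\end{proof}

\begin{proposition}\label{prop:finitary}
$\EV$ satisfies \ref{P1}--\ref{P4} and \ref{P3eq}.
Any $\uE$ that satisfies \ref{P1}--\ref{P4} is dominated by $\EV$ on $\Vfin\times\sits$, and equals $\EV$ there if it also satisfies \ref{P3eq}.
\end{proposition}
\begin{proof}
Let $\uE$ satisfy \ref{P1}, \ref{P2} and \ref{P4}.
A $(|t|+1)$-measurable gamble $g$ agrees on $\Gamma(t)$ with $g(t\,\cdot)\circ X_{|t|+1}$, so \ref{P2} and \ref{P1} give
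\begin{equation}\label{eq:onestep}
\uE(g\vert t)=\uQ_t(g(t\,\cdot)).
\end{equation}
For an $n$-measurable gamble $f$, it follows that $\uE(f\vert t)=f(t)$ whenever $|t|\geq n$.
In particular, $\uE$ preserves real constants, so $\uE(f\vert\cdot)$ is bounded by \ref{P4}.
We may therefore apply \eqref{eq:onestep} to $g=\uE(f\vert X_{1:|t|+1})$.
This shows that \ref{P3} is equivalent to
\[
\uE(f\vert t)\leq\uQ_t\bigl(\uE(f\vert t\,\cdot)\bigr)\quad\text{for all }f\in\Vfin\text{ and }t\in\sits,
\]
and that \ref{P3eq} is equivalent to equality here.
The second claim now follows from Lemma~\ref{lem:finitary} by backward induction.
As for the first, $\EV$ satisfies \ref{P2} and \ref{P4} by definition, and \ref{P1} by Lemma~\ref{lem:finitary}.
The same lemma then gives \ref{P3eq}, through the equivalence just proved.
\end{proof}

\section{The Infimum of a Family of Supermartingales}\label{sec:core}

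To go beyond a finite time horizon, we use the following comparison principle.

\begin{lemma}\label{lem:comparison}
Consider any event $A$ and any non-negative supermartingale $M$.
Suppose that, for each $\omega\in A$, there are infinitely many $n$ with $M(\omega^n)>\PV(A\vert\omega^n)$.
Then $\PV(A\vert s)\leq M(s)$ for all $s\in\sits$.
\end{lemma}
\begin{proof}
Fix $s$.
At each first visit $t$ to $\{u\colon M(u)>\PV(A\vert u)\}$ from time $|s|$, switch from $M$ to a hedge $M_t$ of $\ind{A}$ with $M_t(t)\leq M(t)$.
Such a hedge exists by \eqref{eq:hedge} and is non-negative by \ref{S2}.
The switch takes place on every path in $A$, so the resulting non-negative supermartingale $N$ is a hedge of $\ind{A}$.
Hence $\PV(A\vert s)\leq N(s)\leq M(s)$.
\end{proof}

For the rest of this section, $\fam$ is a non-empty family of non-negative supermartingales.
We associate with it a process and a variable:
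\[
I\coloneqq\inf_{M\in\fam}M\qquad\text{and}\qquad g\coloneqq\inf_{M\in\fam}\limsup M.
\]
Clearly $\limsup I\leq g$, so $I$ converges to $g$ on every path where $\liminf I\geq g$.
The next lemma, which is the heart of the proof, takes care of the other paths.

\begin{lemma}\label{lem:null}
For any real $0<a<b$, the event $A_{a,b}\coloneqq\{\liminf I<a\text{ and }g>b\}$ satisfies $\PV(A_{a,b}\vert s)=0$ for all $s\in\sits$.
\end{lemma}
\begin{proof}
Write $A\coloneqq A_{a,b}$ and $\theta\coloneqq\sup_{s\in\sits}\PV(A\vert s)\leq1$, and suppose that $\theta>0$.
For any $M\in\fam$, the supermartingale $(\theta/b)M$ exceeds $\theta$ infinitely often on every path in $A$.
By Lemma~\ref{lem:comparison}, it therefore dominates $\PV(A\vert\cdot)$.
Taking the infimum over $\fam$, we find that
\[
\PV(A\vert\cdot)\leq(\theta/b)I.
\]
On every path in $A$ we have $I<a$ infinitely often, and at those times the constant supermartingale $\theta a/b$ exceeds $\PV(A\vert\cdot)$.
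A second application of Lemma~\ref{lem:comparison} gives $\PV(A\vert\cdot)\leq\theta a/b$.
So $\theta\leq\theta a/b<\theta$, a contradiction.
\end{proof}

Axiom~\ref{P5} concerns sequences that converge on every path.
We obtain such convergence, at an arbitrarily small cost, by adding a counter that diverges on the exceptional paths.

\begin{proposition}\label{prop:convergent}
For any $s\in\sits$ and $\epsilon>0$, there are a non-negative supermartingale $Z$ with $Z(s)\leq\epsilon$ and a process $K$ with $0\leq K\leq I+Z$, such that $K$ converges in $[0,+\infty]$ on every path and $\lim K\geq g$.
\end{proposition}
\begin{proof}
Let $A_1,A_2,\dots$ list the events $A_{a,b}$ with rational $0<a<b$, each of them infinitely often.
By Lemma~\ref{lem:null}, $\ind{A_j}$ has a non-negative hedge whose value in $s$ is at most $\epsilon2^{-j-1}$.
Double this hedge, and stop it at the first time $n\geq|s|$ when it is at least $1$.
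The result is a non-negative supermartingale $Z_j$ with $Z_j(s)\leq\epsilon2^{-j}$ that is eventually at least $1$ on every path in $A_j$.
Put
\[
Z\coloneqq\sum_{j\in\nats}Z_j,\qquad C(t)\coloneqq\#\{j\in\nats\colon Z_j(t)\geq1\},\qquad K\coloneqq I+C.
\]
Then $Z$ is a supermartingale by \ref{S1}, $Z(s)\leq\epsilon$, and $0\leq C\leq Z$.
Because of the stopping, $C$ is non-decreasing on every path from time $|s|$ onwards, so it converges in $[0,+\infty]$.
On a path where $\liminf I\geq g$, the process $I$ converges to $g$, so $K$ converges to a limit that is at least $g$.
Any other path lies in some $A_{a,b}$ with rational $0<a<b$, and hence in $A_j$ for infinitely many $j$.
On such a path, $C$ and $K$ converge to $+\infty$.
\end{proof}

\section{The Most Conservative Global Model}\label{sec:main}

We apply Proposition~\ref{prop:convergent} in two ways.
First we take for $\fam$ the tails of a sequence of hedges, which gives the continuity axiom.

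\begin{proposition}\label{prop:continuity}
$\EV$ satisfies \ref{P5}, and therefore belongs to $\Eset$.
\end{proposition}
\begin{proof}
Let the $f_n\in\Vfin$ be uniformly bounded below and converge pointwise to $f$.
After adding a constant, we may assume that they are non-negative.
By Lemma~\ref{lem:finitary}, $M_n\coloneqq\EV(f_n\vert\cdot)$ is then a non-negative hedge of $f_n$.
Fix $s\in\sits$ and $\epsilon>0$.
For $k\in\nats$, apply Proposition~\ref{prop:convergent} to the family $\{M_n\colon n\geq k\}$, with infimum $I_k$.
We obtain a non-negative supermartingale $Z_k$ with $Z_k(s)\leq\epsilon2^{-k}$ and $\liminf(I_k+Z_k)\geq\inf_{n\geq k}f_n$.
Since the $I_k$ are non-decreasing in $k$, \ref{S1} shows that
\[
N\coloneqq\sup_{k\in\nats}I_k+\sum_{k\in\nats}Z_k
\]
is a supermartingale.
It dominates every $I_k+Z_k$, so it is a hedge of $\sup_k\inf_{n\geq k}f_n=f$.
Hence $\EV(f\vert s)\leq N(s)\leq\liminf_n\EV(f_n\vert s)+\epsilon$, and \ref{P5} follows.
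The other four axioms hold by Proposition~\ref{prop:finitary}.
\end{proof}

Next we let $\fam$ consist of a single supermartingale, which gives maximality.

\begin{proposition}\label{prop:maximal}
For any $\uE\in\Eset$, we have $\uE\leq\EV$ on $\Vall\times\sits$.
Moreover, $\EV$ satisfies \ref{P7}.
\end{proposition}
\begin{proof}
Fix $f\in\Vall$, $s\in\sits$, $\epsilon>0$ and a hedge $M$ of $f$, with real lower bound $c$.
Apply Proposition~\ref{prop:convergent} to $\{M-c\}$, and add $c$ to the process $K$ that it provides.
We obtain a supermartingale $Z$ with $Z(s)\leq\epsilon$ and a process $K$ with $c\leq K\leq M+Z$, such that $h\coloneqq\lim K$ exists and $h\geq\limsup M\geq f$.

The finitary gambles $h_n\coloneqq\min\{K(X_{1:n}),n\}$ are uniformly bounded below and converge pointwise to $h$, so $h\in\Vlim$.
For $n\geq|s|$, stopping $M+Z$ at time $n$ gives a hedge of $h_n$, so $\EV(h_n\vert s)\leq M(s)+\epsilon$.
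By \ref{P4}, \ref{P5} and Proposition~\ref{prop:finitary}, in that order,
\[
\uE(f\vert s)\leq\uE(h\vert s)\leq\limsup_n\uE(h_n\vert s)\leq\limsup_n\EV(h_n\vert s)\leq M(s)+\epsilon.
\]
The infimum of the right-hand side over all $M$ and $\epsilon$ is $\EV(f\vert s)$, which proves the first claim.
By Proposition~\ref{prop:continuity}, we may take $\uE=\EV$.
The same inequalities then show that $\EV(f\vert s)$ is the infimum of the values $\EV(h\vert s)$ for the variables $h$ so constructed.
Together with \ref{P4}, this gives \ref{P7}.
\end{proof}

The remaining property follows from the compactness of $\Omega$ in the product topology.

\begin{proposition}\label{prop:approximation}
$\EV$ satisfies \ref{P6}.
\end{proposition}
\begin{proof}
Fix $s\in\sits$ and $f\in\Vlim$, with real lower bound $c\leq0$.
Let $g_n\in\Vfin$ converge pointwise to $f$.
Replacing $g_n$ by $\max\{g_n,c\}$, we may assume that $g_n\geq c$.

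Fix $k\in\nats$.
Since $\EV(f\vert s)\geq c$ by \ref{S2}, there is a hedge $M$ of $f$ with $M(s)\leq\EV(f\vert s)+1/k$.
Let $B$ be the set of situations $t$ for which there is an index $n_t\geq k$ with
\[
\min\{g_{n_t},k\}\leq M(t)+1/k\quad\text{on }\Gamma(t).
\]
For any path $\omega$, the numbers $\min\{g_n(\omega),k\}$ have a real limit that is at most $\liminf M(\omega)$.
So $\min\{g_n(\omega),k\}<\liminf M(\omega)+1/k$ for some $n\geq k$.
Since $g_n$ is finitary, it follows that $\omega^m\in B$ for all large $m$.
Thus, if $T$ is the set of first visits to $B$ from time $|s|$, the open sets $\Gamma(t)$ with $t\in T$ partition $\Omega$.
By compactness, $T$ is finite, and therefore
\[
f_k\coloneqq\sum_{t\in T}\ind{\Gamma(t)}\min\{g_{n_t},k\}
\]
is a finitary gamble with $f_k\geq c$.
Stopping $M+1/k$ on $T$ gives a hedge of $f_k$, so $\EV(f_k\vert s)\leq\EV(f\vert s)+2/k$.

For each $\omega$ and $k$, we have $f_k(\omega)=\min\{g_n(\omega),k\}$ for some $n\geq k$, so $f_k$ converges pointwise to $f$.
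It remains to make the term in position $n$ be $n$-measurable.
To do so, put the constant $0$ in position $0$, and repeat each term until the next one is measurable at the position it would occupy.
Each term is repeated finitely often, so the pointwise limit and the limit superior of the upper expectations are unchanged.
\end{proof}

We can now state the result of T'Joens, De Bock and de Cooman in full.
Our formulation covers both their Theorem~6 and their Proposition~5 \cite{Source}.

\begin{theorem}\label{thm:main}
The set $\Eset$ has a unique most conservative element, namely $\EV$.
An element of $\Eset$ equals $\EV$ if and only if it satisfies \ref{P3eq}, \ref{P6} and \ref{P7}.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:continuity} and~\ref{prop:maximal}, $\EV$ is the greatest element of $\Eset$.
It satisfies \ref{P3eq}, \ref{P6} and \ref{P7} by Propositions~\ref{prop:finitary}, \ref{prop:approximation} and~\ref{prop:maximal}.

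Conversely, suppose that $\uE\in\Eset$ has these three properties, and fix $f\in\Vall$ and $s\in\sits$.
For any $g\in\Vlim$ with $g\geq f$, let $\{g_n\}_{n\in\natz}$ be a sequence as in \ref{P6} for $\uE$, $g$ and $s$.
Using \ref{P4} and \ref{P5} for $\EV$, and then Proposition~\ref{prop:finitary}, we find that
\[
\EV(f\vert s)\leq\EV(g\vert s)\leq\limsup_n\EV(g_n\vert s)=\limsup_n\uE(g_n\vert s)\leq\uE(g\vert s).
\]
By \ref{P7}, taking the infimum over $g$ gives $\EV(f\vert s)\leq\uE(f\vert s)$.
Proposition~\ref{prop:maximal} gives the opposite inequality.
\end{proof}

\section{On the Relation with Earlier Proofs}\label{sec:relation}

The proof in \cite{Source} cites Propositions~13, 14, 28 and~30, Theorems~15 and~32, and Corollary~25 of \cite{Companion}.
These include a law of iterated upper expectations and a Fatou lemma for general variables.
Behind them lie a monotone convergence theorem, alternative descriptions of $\EV$ in terms of almost sure hedging and of convergent supermartingales, and the theorems of Doob and L\'evy.
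We use none of these results.

The main saving comes from Lemma~\ref{lem:null}, which contains the essential part of both limit theorems.
Indeed, the supermartingale $Z$ built in Proposition~\ref{prop:convergent} tends to $+\infty$ on the event $\{\liminf I<g\}$, so this event has upper probability zero.
For $\fam=\{M\}$, this says that $M$ converges in $[0,+\infty]$ almost surely.
If $\fam$ consists of all hedges of a variable $f\geq0$, then $I=\EV(f\vert\cdot)$ and $g\geq f$.
So $\liminf\EV(f\vert\cdot)\geq f$ almost surely, which is L\'evy's law in the form given by Shafer, Vovk and Takemura \cite{SVT}.
The earlier proofs of these two statements restart a strategy infinitely often and track its capital.
Taking the supremum $\theta$ over all situations makes this unnecessary.

Several ingredients are borrowed.
Equation~\eqref{eq:hedge}, Property~\ref{S2} and the summation of supermartingales over rational intervals all appear in \cite{SVT}.
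Switching to nearly optimal hedges is the usual way of proving laws of iterated upper expectations \cite{SV,Companion}.
Proposition~\ref{prop:finitary} and the converse in Theorem~\ref{thm:main} follow \cite[Section~5]{Source}.
Taking a limit of conditional upper expectations, as in Proposition~\ref{prop:continuity}, is the idea behind the monotone convergence theorems in \cite{SV,Companion}.
Truncating a convergent process and repeating the terms of a sequence are devices from \cite{Companion}.
Compactness was used to bound stopping times in this setting by De Bock and de Cooman \cite{DBdC}.

The inequality $\theta\leq(a/b)\theta$ has classical relatives too.
An estimate of the same shape occurs in the covering proof of Lebesgue's theorem on the differentiability of monotone functions \cite{Royden}.
The factor $a/b$ is also the one in Dubins' upcrossing inequality \cite{Dubins}, of which Bender and Ferrando \cite{BF} have recently proved a superhedging version.
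For a single probability measure, proofs of martingale convergence without upcrossings have long been known; see for example \cite{Isaac}.
What we believe to be new is the formulation of Lemma~\ref{lem:null} for an arbitrary family, its derivation from Lemma~\ref{lem:comparison}, and the resulting direct proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

We have derived the axiomatic characterisation of the game-theoretic upper expectation from the definitions, under the original hypotheses.
Backward induction handles finitary gambles, and compactness gives \ref{P6}.
The continuity axiom \ref{P5}, maximality and \ref{P7} all come from one statement: outside an event of upper probability zero, the infimum of a family of non-negative supermartingales converges to the infimum of their upper limits.

\end{document}
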